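# Ground-state threshold for phase separation of a two-component dipolar Bose-Einstein condensate in the infinite pancake and the infinite cigar

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when a mixture of dipolar and nonmagnetic condensates, held in an infinite harmonic pancake or cigar, ceases to be uniform along the untrapped directions. Starting from the three-dimensional Gross-Pitaevskii energy, we prove an asymptotically sharp formula for the critical intercomponent coupling, including its shift of order $\hbar\omega/\mu$. The formula holds uniformly in the system size and against modulations of any amplitude. In the pancake, the spin-roton criterion can overestimate the shift by an arbitrarily large factor. In the cigar it is always correct within a factor of three. For proportional density profiles in the cigar it is correct within 5%; it is exact over an explicit range of compositions, but not for a sufficiently dilute dipolar component.

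## I. Introduction

The anisotropy of the dipole-dipole interaction makes the miscibility of a binary condensate depend on the trap. Xi, Li and Shi [1] studied a dipolar component 1 and a nonmagnetic component 2 in an infinite pancake and an infinite cigar. Assuming uniformity along the untrapped directions, they placed phase separation at

$$U_{12}^2=U_1(1+2\varepsilon_{dd})U_2\ \ \text{(pancake)},\qquad U_{12}^2=U_1(1-\varepsilon_{dd})U_2\ \ \text{(cigar)}.\tag{1}$$

Here $U_1,U_2>0$ and $U_{12}\ge0$ are the contact couplings, and $\varepsilon_{dd}\in(-\frac12,1)$ is the relative dipolar strength.

That assumption can fail. Dipolar mixtures form patterns [2], and a spin roton can soften before Eq. (1) is reached [3,4]. For one component, the roton of a dense pancake was analyzed in Ref. [5]. Linear stability, however, does not identify the ground state. With a frozen axial profile, Lee, Baillie and Blakie [6] found numerically a small region where a triangular pattern appears before the roton softens; see also Ref. [7]. Kirkby *et al.* [8] found a continuous transition in a tube and left open whether its order changes at higher density. Rigorous results exist for nondipolar mixtures [9] and for the uniform state of the Ohta-Kawasaki model [10]. We know of no corresponding determination of the threshold for a trapped dipolar mixture.

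Let $x\in\mathbb R^d$ denote the free coordinates and $y\in\mathbb R^{3-d}$ the trapped ones. The dipoles point along $y$ in the pancake ($d=2$) and along $x$ in the cigar ($d=1$). A state is called *flat* if its densities do not depend on $x$. At angle $\vartheta$ between wave vector and dipoles, the self-interaction of component 1 is $U_1[1+\varepsilon_{dd}(3\cos^2\vartheta-1)]$. Its minimum is

$$U_*=U_1\min(1-\varepsilon_{dd},\,1+2\varepsilon_{dd}).$$

For $U_{12}^2\le U_*U_2$, the known stability range of the untrapped mixture, the energy is convex in the densities and the ground state is flat. This range extends up to Eq. (1) except in two cases, which are our subject: **the pancake with $\varepsilon_{dd}>0$ and the cigar with $\varepsilon_{dd}<0$.**

Let $m_i$ and $\omega_i$ be the masses and trap frequencies, and let $\mu$ be the scale of the chemical potential. We measure $y$ in units of $\sqrt{2\mu/m_2\omega_2^2}$ and $x$ in units of $\sqrt{\hbar/2m_2\omega_2}$. The densities $n_i=|\psi_i|^2$ are measured in units of $\mu/\sqrt{U_*U_2}$ and $\mu/U_2$, respectively. In both cases the Gross-Pitaevskii energy becomes

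$$\mathcal E=\int\Big\{\sum_i\big[4\alpha_i\big(h|\nabla_x\psi_i|^2+h^2|\nabla_y\psi_i|^2\big)+v_i|y|^2n_i\big]+\tfrac12(n_1+n_2)^2+\delta\,n_1n_2\Big\}+\gamma hD[n_1],\tag{2}$$

where $\alpha_2=v_2=1$ and

$$h=\frac{\hbar\omega_2}{4\mu},\quad 1+\delta=\frac{U_{12}}{\sqrt{U_*U_2}},\quad\gamma=\frac{3|\varepsilon_{dd}|U_1}{2U_*},\quad\alpha_1=\frac{m_2}{m_1}\sqrt{\frac{U_2}{U_*}},\quad v_1=\frac{m_1\omega_1^2}{m_2\omega_2^2}\sqrt{\frac{U_2}{U_*}}.$$

The wave functions are periodic in $x$ with respect to an arbitrary lattice. We write $\langle f\rangle$ for the cell average, $\int f=\int\langle f\rangle\,dy$, and $\|f\|^2=\int|f|^2$. The symbol $\iint$ denotes the ordinary integral over $x$ and $y$. The quadratic form $D$ has Fourier multiplier $k^2/(K^2+hk^2)$, where $K$ and $k$ are the wave numbers in $x$ and $y$.

We fix $\int n_i>0$ and let $h\to0$. This is the limit of large atom numbers at fixed ratio. Equation (1) now reads $(1+\delta)^2=1+2\gamma$.

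Our aim is the ground-state threshold of Eq. (2) to order $h$. Section II derives it and compares it with the roton threshold in the pancake. Section III makes the comparison in the cigar, and Sec. IV concludes.

## II. Quasi-one-dimensional regime (infinite pancake)

The derivation of the threshold uses only $d\le2$. We keep $d$ general until Sec. II C, so that it also covers the cigar.

### A. The critical coupling

Fix $\delta_0>0$ with $(1+\delta_0)^2<1+2\gamma$, and let $\delta\le\delta_0$. On flat states the interaction is local, with the positive definite matrix $G_{11}=1+2\gamma$, $G_{22}=1$, $G_{12}=1+\delta$. By convexity there is a unique positive flat minimizer $\phi_i(y)$, with densities $\bar n_i=\phi_i^2$. This is the state computed in Ref. [1].

Its Thomas-Fermi approximation, for $\delta\ge0$, is the solution with the prescribed norms of

$$G_{ii}n_i=(\mu_i-v_i|y|^2-G_{12}n_j)_+,\qquad j\ne i.\tag{3}$$

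This solution is continuous, compactly supported, and affine in $|y|^2$ on each of at most four pieces. The open sets $\{n_i>0\}$ intersect, because their union is a ball.

Let $(p,q)$ be the solution at $\delta=0$. The overlap $\Omega=\{p>0,\ q>0\}$ is a ball or a shell. We exclude the borderline case of a shell whose hole is a single point. Then $\min(p,q)$ is comparable to the distance from $\partial\Omega$. Put

$$\Phi(y,w)=\frac{\alpha_1}{p+w}+\frac{\alpha_2}{q-w},\qquad W(y)=\Phi(y,0),$$

and define

$$\Lambda_c=\inf_u\frac{\iint\big[\Phi(y,w)|\nabla_xw|^2+\gamma|\nabla_yu|^2\big]}{\iint w^2},\qquad w=\nabla_x\cdot u.\tag{4}$$

The infimum runs over $u\in C_c^\infty(\mathbb R^d\times\Omega;\mathbb R^d)$ with $-p<w<q$ in $\Omega$ and $w\not\equiv0$. Fields periodic in $x$ may also serve as trial fields, after a slowly varying cutoff.

Let $\Lambda_r$ be the same infimum with $W$ in place of $\Phi$. Small amplitudes show that $\Lambda_c\le\Lambda_r$. A Fourier transform in $x$ gives

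$$\Lambda_r=\min_{K>0}\ \min_{\varphi\in H_0^1(\Omega)}\frac{\int(K^2W\varphi^2+\gamma K^{-2}|\nabla\varphi|^2)}{\int\varphi^2}=2\sqrt\gamma\,\min_\varphi\frac{\|\nabla\varphi\|\,\|W^{1/2}\varphi\|}{\|\varphi\|^2}.\tag{5}$$

The minimum over $K$ exists because the lowest eigenvalue diverges as $K\to0$ and as $K\to\infty$.

**Theorem 1.** *Let $\lambda_-<\Lambda_c<\lambda_+$. There are $h_0,L_0>0$ such that the following holds for $h<h_0$.*

*(i) If $\delta\le\lambda_-h$, the flat minimizer is the only ground state, up to constant phases, for every lattice.*

*(ii) If $\lambda_+h\le\delta\le\delta_0$ and the cell contains a ball of radius $L_0$, no ground state is flat.*

*(iii) If instead $\lambda_-<\Lambda_r<\lambda_+$, the second variation at the flat minimizer is nonnegative under the condition in (i), and has a negative direction under the conditions in (ii).*

Thus the critical coupling is

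$$\boxed{U_{12}^c=\sqrt{U_*U_2}\,\Big[1+\big(\Lambda_c+o(1)\big)\frac{\hbar\omega_2}{4\mu}\Big]}\tag{6}$$

and the spin roton softens at the same expression with $\Lambda_r$. When $\Lambda_c<\Lambda_r$ there is a window in which the flat state is linearly stable but is not the ground state, as at a first-order transition. Table I shows the size of the leading correction to Eq. (1).

**Table I.** Critical scattering length $a_{12}^c$ for the Cr-Rb parameters of Ref. [1] ($a_1=5$ nm, $a_2=10$ nm).

| Trap | $\varepsilon_{dd}$ | Eq. (1) | Eq. (6) as $h\to0$ |
|---|---|---|---|
| pancake | 0.1 | 7.5 nm | 6.5 nm |
| pancake | 0.5 | 9.7 nm | 4.8 nm |
| cigar | −0.3 | 7.8 nm | 4.3 nm |

### B. Proof of Theorem 1

The main difficulty is that a competing state may differ from the flat one on an arbitrarily small fraction of an arbitrarily large cell. Every error must therefore be small compared with the deviation itself. Constants below do not depend on $h$ or on the lattice.

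**Lemma 1.** *Let $h\to0$ and $\delta\to\delta_\infty$ within $[0,\delta_0]$. Then $\bar n_i$ converges uniformly to the solution of Eq. (3) at $\delta_\infty$. Moreover $\|\nabla\phi_i\|^2\le C\ln(1/h)$, and $\bar n_i\le Ch^2/|y|^2$ outside a fixed ball $|y|\le R_0$.*

*Proof.* Let $n_i$ solve Eq. (3), and use the normalized trial functions proportional to $n_i/\sqrt{n_i+h^2}$. Their densities are $n_i+O(h^2)$. Since $n_i$ is Lipschitz and piecewise monotone in $|y|$, their squared gradients integrate to $O(\ln(1/h))$. Comparison with the Thomas-Fermi minimum gives the gradient bound. It also bounds the chemical potentials, which we may assume to converge.

The Euler-Lagrange equation is $4\alpha_ih^2\Delta\phi_i=(G_{ii}\bar n_i-F_i)\phi_i$, with $F_i=\mu_i-v_i|y|^2-G_{12}\bar n_j$. On any ball $B=B_r(y_0)$,

$$\inf_BF_i-Ch^2r^{-2}\le G_{ii}\bar n_i(y_0)\le(\sup_BF_i)_++Ch^2r^{-2}.$$

For the upper bound, evaluate the equation at a maximum of $\zeta\phi_i$, where $\zeta=1-|y-y_0|^2/r^2$. There $\Delta\phi_i/\phi_i\le C/(r\zeta)^2$. For the lower bound, evaluate it at a minimum of $\phi_i$ divided by the first Dirichlet eigenfunction of $B$. There $\Delta\phi_i/\phi_i\ge-C/r^2$.

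The choice $r=|y_0|/2$ gives the decay. Let $n_i^\pm(y)$ be the upper and lower limits of $\bar n_i(y')$ as $h\to0$ and $y'\to y$. Sending $h$ and then $r$ to zero gives

$$G_{ii}(n_i^+-n_i^-)\le G_{12}(n_j^+-n_j^-).$$

Since $G_{12}^2<G_{11}G_{22}$, the two limits agree and solve Eq. (3). The norms are preserved because the trap energy is bounded. ∎

The next inequality shows that a dilute component is hard to modulate. Logarithmic gains of this kind are known for interfacial energies [11,12].

**Lemma 2.** *Let $n$ be periodic on $\mathbb R^d$, $d\le2$, with $0\le n\le1$, and put $J=\langle|\nabla n|^2/n\rangle$. Suppose $n=\bar n+\nabla\cdot u+b$, with $u,b$ periodic and a constant $0\le\bar n\le\nu<1$. Then, in cell-averaged norms,*

$$\|n-\bar n\|^2\le\frac{C\sqrt J\,\|u\|}{\sqrt{\ln(1/\nu)}}+C_\nu\|b\|^2,$$

*where $C$ is an absolute constant.*

*Proof.* Split $n-\bar n=w'+w''$, with $w''=(n-\sqrt\nu)_+$. Then $w'w''\ge0$ and $\|\nabla w'\|^2\le\sqrt\nu J$. Testing the equation for $n$ against $w'$ gives

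$$\|w'\|^2\le2\nu^{1/4}\sqrt J\,\|u\|+\|b\|^2.$$

For $w''$, fix $t_0>0$ and put $n_t=e^{t\Delta}n$, $l=\sqrt\nu\,t_0/t$ and $F(t)=\|(n_t-l)_+\|^2$. The Li-Yau inequality [13] states that $-\Delta\ln n_t\le d/2t\le1/t$. Multiplying it by $(n_t^2-l^2)_+$ and averaging, we get

$$2\langle\mathbf 1_{n_t>l}|\nabla n_t|^2\rangle\le\frac{F+2l\langle(n_t-l)_+\rangle}{t}.$$

This says that $F'\ge-F/t$, so $tF$ is nondecreasing.

For $t_0\le t\le t_0/\sqrt\nu$ we have $l\ge\bar n$, and hence $F\le2\|e^{t\Delta}\nabla\cdot u\|^2+2\|b\|^2$. Integration over this interval gives

$$\tfrac12t_0F(t_0)\ln(1/\nu)\le\|u\|^2+2t_0\nu^{-1/2}\|b\|^2.$$

Finally $\|n-n_{t_0}\|^2\le t_0J$, so $\|w''\|^2\le2F(t_0)+2t_0J$. Optimizing over $t_0$ proves the lemma. ∎

Put $w_i=n_i-\bar n_i$ and $\sigma=w_1+w_2$. Dividing out the flat state, as in Ref. [14], gives the exact identity

$$\frac{\mathcal E[\psi]-\mathcal E[\phi]}h=\sum_i4\alpha_i\int\Big(|\nabla_x\psi_i|^2+h\bar n_i\Big|\nabla_y\frac{\psi_i}{\phi_i}\Big|^2\Big)+\gamma D[w_1]+\frac{\|\sigma\|^2}{2h}+\frac\delta h\int w_1w_2.\tag{7}$$

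*Proof of (ii).* It suffices to treat sequences $h\to0$, $\delta\to\delta_\infty$. Fix a trial field $u$ whose quotient in Eq. (4) is below $\lambda_+$. Choose $L_0$ so that its support fits in the cell.

Suppose $\delta_\infty=0$, and set $\psi_1^2=\bar n_1+w$, $\psi_2^2=\bar n_2-w$. By Lemma 1 these are valid densities, and they have the right norms. We have $\sigma=0$ and $D[w]\le\|\nabla_yu\|^2$. Per cell, the $x$-derivative terms in Eq. (7) tend to $\iint\Phi|\nabla_xw|^2$, and the $y$-derivative terms are $O(h\ln(1/h))$. Hence Eq. (7) is negative for small $h$.

If $\delta_\infty>0$, any small fixed trial field supported in the limiting overlap works, because $\delta/h\to\infty$. ∎

*Proof of (i).* For $\delta\le0$ the claim follows directly from Eq. (7). Otherwise, suppose that along a sequence $h\to0$ some other state makes Eq. (7) nonpositive. Write $w=w_1$ and $I=\sum_i\alpha_i\int|\nabla_xn_i|^2/n_i$. Then $w\ne0$. Since $|\nabla_xn_i|^2/n_i\le4|\nabla_x\psi_i|^2$, Eq. (7) gives

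$$\|\sigma\|\le C\sqrt h\,\|w\|,\qquad I+\gamma D[w]\le(\lambda_-+o(1))\|w\|^2.\tag{8}$$

From this we construct a trial field whose quotient is below $\Lambda_c$.

*Step 1: long wavelengths.* Let $\bar s=\bar n_1+\bar n_2$ and $T=\min(n_1,\bar s)-\bar n_1$. Then $|w-T|\le|\sigma|$. The multiplier of $D$ is at most $1/h$, so

$$\int\frac{|\nabla_xT|^2}{\bar s}+D[T]\le C\|w\|^2.\tag{9}$$

For every $K$ and every function $f(y)$, we claim that

$$K^2\int\frac{|f|^2}{\bar s}\,dy+\int\frac{k^2|\hat f|^2}{K^2+hk^2}\,dk\ge\frac{c\|f\|^2}{K^2+h}.\tag{10}$$

This is clear for $K=0$. Otherwise put $Y^2=R_0^2+h/K^2$. If half of $\|f\|^2$ lies in $|y|>Y$, Lemma 1 bounds the first term below by $c\|f\|^2/h$. If not, a fixed fraction of $\|\hat f\|^2$ lies in $k>c'/Y$, because the lower frequencies contribute at most $Cc'^{(3-d)/2}\|f\|$ to the norm on $|y|<Y$. In that range the multiplier is at least $c/(K^2+h)$. This proves the claim.

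Apply Eq. (10) to the Fourier coefficients of $T$, and use $\|w-T\|^2\le Ch\|w\|^2$. This gives $\|(h-\Delta_x)^{-1/2}w\|\le C\|w\|$. Define

$$u=-\nabla_x(h-\Delta_x-h\Delta_y)^{-1}w,\qquad b=w-\nabla_x\cdot u.$$

Comparison of the multipliers yields

$$\|\nabla_yu\|^2\le D[w],\qquad\|u\|\le C\|w\|,\qquad\|b\|\le C\sqrt h\,\|w\|.\tag{11}$$

*Step 2: short wavelengths and edges.* For $K+k\ge1$,

$$K^2+\frac{k^2}{K^2+hk^2}\ge c\min(K+k,\,1/h).$$

Let $j$ be a nonnegative product mollifier in $(x,y)$ of radius $\eta$. By Eq. (9), $\limsup_{h\to0}\|j*w-w\|/\|w\|$ tends to zero with $\eta$.

Next fix a constant $S\ge\sup\bar s$. On each slice of fixed $y$ where $\bar n_i$ is small, apply Lemma 2 to $\min(n_i,S)/S$. The field is $\pm u/S$, and the remainder is bounded by $(|b|+2|\sigma|)/S$. Integrating over $y$, we find for small $\epsilon$ that

$$\int_{\min(p,q)\le\epsilon}w^2\le\Big[\frac C{\sqrt{\ln(1/\epsilon)}}+o(1)\Big]\|w\|^2.\tag{12}$$

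In particular, the norm of $w$ outside $\Omega$ is $o(\|w\|)$.

*Step 3: restriction to $\Omega$.* Choose a logarithmic cutoff $\chi\in C_c^\infty(\Omega)$ with

$$0\le\chi\le1-\epsilon,\qquad|\nabla\chi|\le\epsilon/\operatorname{dist}(y,\partial\Omega),$$

and with $\chi=1-\epsilon$ at distance at least $\epsilon$ from $\partial\Omega$. For $f\in H^1$ in the variable $y$, let $f_H$ be the harmonic function in $\Omega$ with the boundary values of $f$. Put $\Pi f=f-f_H$. Dirichlet's principle, Hardy's inequality and the trace inequality give

$$\|\nabla(\chi\Pi f)\|\le(1+C\epsilon)\|\nabla f\|,\qquad\|f_H\|_{L^2(\Omega)}^2\le C\|f\|_{L^2(\Omega^c)}\|f\|_{H^1}.\tag{13}$$

Define

$$\tilde u=j*(\chi\Pi u),\qquad\tilde w=\nabla_x\cdot\tilde u,\qquad\tilde n_i=j*(\chi n_i).$$

For small $\eta$ these are supported in a fixed $\Omega'\Subset\Omega$. Apply the second bound in Eq. (13) to the $x$-mollification of $\nabla_x\cdot u=w-b$. By Eqs. (11) and (12), at fixed $\epsilon$ and $\eta$, the difference $\tilde w-j*(\chi w)$ is $o(\|w\|)$ in every Sobolev norm.

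By Lemma 1 and $\chi\le1-\epsilon$, we can therefore write, on $\Omega'$,

$$p+\tilde w=\tilde n_1+\tau_1(y)+e_1,\qquad q-\tilde w=\tilde n_2+\tau_2(y)+e_2.\tag{14}$$

Here $\tau_1=p-j*(\chi\bar n_1)$ and $\tau_2=q-j*(\chi\bar n_2)$ exceed a constant $\tau>0$, and $\|e_i\|_{H^2}=o(\|w\|)$.

The functional $I$ is convex, so it does not increase when $n_i$ is replaced by $\tilde n_i$. Take $\lambda_-<\lambda'<\Lambda_c$. By Eqs. (8) and (11)–(13) and Step 2, we can fix $\epsilon$ and then $\eta$ so that, for small $h$,

$$\int\mathcal Q\le\lambda'\|\tilde w\|^2,\qquad\|\tilde w\|\ge\tfrac12\|w\|,\qquad\mathcal Q:=\sum_i\alpha_i\frac{|\nabla_x\tilde n_i|^2}{\tilde n_i}+\gamma|\nabla_y\tilde u|^2.$$

*Step 4: choice of one region.* The errors $e_i$ are small only on average, while the constraint in Eq. (4) is pointwise. Take $\lambda'<\lambda''<\Lambda_c$ and $\zeta\in C_c^\infty(B_1)$ with $0\le\zeta\le1$ and $\lambda'\int\zeta\,dx<\lambda''\int\zeta^2dx$. For $R>1$ put $\zeta_a=\zeta((x-a)/R)$ and

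$$\mathcal A=\iint\zeta_a\mathcal Q,\qquad\mathcal B=\iint\zeta_a^2\tilde w^2.$$

Let $\mathcal U$ and $\mathcal C$ be the squared $H^2$ norms of $\tilde u$ and $(e_1,e_2)$ on the cylinder $|x-a|<2R$.

In units of $R^d\|w\|^2$, the averages over $a$ of $\lambda''\mathcal B-\mathcal A$, $\mathcal U$ and $\mathcal C$ are respectively at least $c$, at most $C$, and $o(1)$. Averaging a suitable linear combination therefore produces a single $a$ with

$$\mathcal A<\lambda''\mathcal B,\qquad\mathcal U\le C\mathcal B,\qquad\mathcal C\le o(1)\mathcal B,$$

where $C$ does not depend on $R$.

Equation (14) gives $|\tilde w|\le C+|e_1|+|e_2|$. Hence $\mathcal B\le CR^d+C\mathcal C$, and so $\mathcal B\le CR^d$. By Sobolev embedding, $e_i\to0$ uniformly on the cylinder as $h\to0$ at fixed $R$. Also, on each of its slices, $\int|\tilde u|^2dx\le CR^d$.

On a slice, $\tilde u$ is an $x$-gradient with bounded divergence. The interior estimate for Poisson's equation on balls of radius $r=\sqrt R$ gives

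$$|\tilde u|\le C(r+r^{-d/2}R^{d/2})\le C\sqrt R\qquad(|x-a|<R).$$

The field $\zeta_a\tilde u$ thus has divergence $w_a=\zeta_a\tilde w+O(R^{-1/2})$. For large $R$ and then small $h$, Eq. (14) gives, on $\Omega'$,

$$p+w_a\ge\zeta_a\tilde n_1+\tau/2,\qquad q-w_a\ge\zeta_a\tilde n_2+\tau/2.$$

So $\zeta_a\tilde u$ is admissible in Eq. (4). By the inequality $|X+X'|^2/(s+s')\le|X|^2/s+|X'|^2/s'$, its numerator is at most $\mathcal A+C(\mathcal C+R^{-2}\mathcal U)$. Its denominator is at least $(1-C/R)\mathcal B$. The quotient is below $\Lambda_c$ for large $R$ and small $h$, a contradiction. ∎

*Proof of (iii).* Phase variations contribute nonnegatively. The density part of the second variation is Eq. (7) expanded to second order in $w_i$, so $I$ becomes $\sum_i\alpha_i\int|\nabla_xw_i|^2/\bar n_i$. The proof of (ii) applies with $W$ in place of $\Phi$.

For the converse, repeat Steps 1–3 with $T=w$. In place of Lemma 2, use on each slice the integration-by-parts bound

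$$\|w_i\|^2\le2\|\nabla_xw_i\|\,\|u\|+(\|b\|+\|\sigma\|)^2.$$

Convexity, now with denominators $j*(\chi\bar n_i)$, gives $\int W|\nabla_x\tilde w|^2\le I+o(\|w\|^2)$. There is no amplitude constraint, so $\tilde u$ itself contradicts Eq. (5). ∎

### C. Comparison with the roton threshold

Let $\lambda_1(M)$ be the lowest Dirichlet eigenvalue of $-\Delta\varphi=\lambda M\varphi$ in $\Omega$. Integration by parts gives

$$\Big(\iint w^2\Big)^2\le\iint\Phi|\nabla_xw|^2\ \iint\frac{|u|^2}\Phi.$$

Consequently, in either geometry,

$$\Lambda_c\ge2\sqrt{\gamma\lambda_1(M)}\quad\text{if}\quad\int\frac{|u|^2}\Phi\,dx\le M(y)\int|u|^2dx\ \text{ for all trial fields.}\tag{15}$$

Maximizing $1/\Phi$ over $w$ shows that $M=(p+q)/(\sqrt{\alpha_1}+\sqrt{\alpha_2})^2$ always qualifies. In particular $\Lambda_c>0$.

The results are most explicit for *matched profiles*,

$$p=\nu P,\qquad q=(1-\nu)P,\qquad P=1-|y|^2,\qquad0<\nu<1.$$

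They occur when $v_1=1+2\gamma\nu$, where neither component is pushed out by the other. Then $W=\bar W/P$, with $\bar W=\alpha_1/\nu+\alpha_2/(1-\nu)$. We write $\Lambda_{c,r}=\hat\Lambda_{c,r}\sqrt{\gamma\bar W}$. The number $\sqrt{\lambda_1(P)}$ is the classical Graetz eigenvalue, $1.681\ldots$ on the interval and $2.704\ldots$ on the disk [15].

**Theorem 2.** *In the pancake, let $\varphi\ge0$ minimize Eq. (5).*

*(a) If $\int(\alpha_2/q^2-\alpha_1/p^2)\varphi^3\ne0$, then $\Lambda_c<\Lambda_r$.*

*(b) For matched profiles, $3.36<\hat\Lambda_r<3.54$. Moreover $\Lambda_c=\Lambda_r$ if and only if $\nu=\sqrt{\alpha_1}/(\sqrt{\alpha_1}+\sqrt{\alpha_2})$.*

*(c) For matched profiles with $\nu\to0$ at fixed $\alpha_i$ and $\gamma$, $\Lambda_c$ is bounded above and below by positive multiples of $\sqrt{\ln(1/\nu)}$, whereas $\Lambda_r$ is of order $\nu^{-1/2}$.*

*Proof.* (a) We use Landau's three-wave argument. Let $f=\sum_{j=1}^3\cos(\mathbf K_j\cdot x)$, where the $\mathbf K_j$ have the optimal length $K$ and sum to zero. Take $u=-s\varphi\nabla f/K^2$, so that $w=s\varphi f$.

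Hardy's inequality and the eigenvalue equation give $\varphi\in H^2$, and hence $\varphi\le C\min(p,q)$. For small $s$ the field $\chi u$ is therefore a trial field, and we may let $\epsilon\to0$ in the cutoff $\chi$ of Step 3. Since $\langle f^2\rangle=3/2$ and $\langle f|\nabla f|^2\rangle=3K^2/4$, the quotient is

$$\Lambda_r+\frac{sK^2}{2\|\varphi\|^2}\int\Big(\frac{\alpha_2}{q^2}-\frac{\alpha_1}{p^2}\Big)\varphi^3+O(s^2).$$

It is below $\Lambda_r$ for one sign of $s$.

(b) The Cauchy-Schwarz inequality in Eq. (5) gives $\hat\Lambda_r\ge2\sqrt{\lambda_1(P)}$. The choice $\varphi=P$ gives $\hat\Lambda_r^2\le25/2$. At the stated $\nu$, the convex function $\Phi$ is minimal at $w=0$, so $\Lambda_c=\Lambda_r$. At every other $\nu$ the integrand in (a) has a fixed nonzero sign.

(c) For the lower bound, repeat a trial field periodically and apply Lemma 2 to $n=p+w$ with $b=0$. Integrate over $y$ and use $\|u\|\le C\|\nabla_yu\|$.

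For the upper bound, fix a smooth radial bump $0\le g(x)\le1$, and a smooth bump $0\le\xi(y)\le\frac12$ supported in $|y|<\frac12$. Take

$$w=\xi(y)\big[g(x/r)-\nu g(\sqrt\nu\,x/r)\big].$$

This is a dense column inside a shallow depletion, with zero integral over $x$. It is the divergence of a radial field with $|u|\le C\min(|x|,r^2/|x|)$, supported in $|x|\le Cr/\sqrt\nu$. Hence $\iint|\nabla_yu|^2\le Cr^4\ln(1/\nu)$.

For $\nu\le1/6$ and $|y|<\frac12$ we have $p+w\ge\nu/4+\xi g(x/r)$ and $q-w\ge1/8$. Since $|\nabla g|^2\le Cg$, this gives $\iint\Phi|\nabla_xw|^2\le C$. Finally $\iint w^2\ge cr^2$. The choice $r^{-4}=\ln(1/\nu)$ completes the proof. ∎

## III. Quasi-two-dimensional regime (infinite cigar)

Theorem 1 holds unchanged in the cigar. The comparison with the roton is different, because with one free coordinate

$$\int wu^2\,dx=\int u^2\,\partial_xu\,dx=0.\tag{16}$$

For matched profiles we measure the balance of the mixture by

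$$\theta=\frac1{\bar W}\min\Big(\frac{\alpha_1}{\nu^2},\frac{\alpha_2}{(1-\nu)^2}\Big)\in(0,1].$$

**Theorem 3.** *In the cigar the following holds.*

*(a) For all parameters, $\Lambda_c\ge2\sqrt{\gamma\lambda_1(1/W)}\ge\Lambda_r/3$.*

*(b) For matched profiles, $5.40<\hat\Lambda_c\le\hat\Lambda_r<5.66$. In particular $\Lambda_c>0.95\Lambda_r$.*

*(c) For matched profiles with $\theta\ge1/5$, $\Lambda_c=\Lambda_r$. When $\alpha_1=\alpha_2$, this is the range $1/6\le\nu\le5/6$.*

*(d) For matched profiles with fixed $\alpha_i$ and sufficiently small $\nu$, $\Lambda_c<\Lambda_r$.*

*Proof of (a) and (b).* The function $1/\Phi$ is concave in $w$, so it lies below its tangent at $w=0$. By Eq. (16) the linear term of the tangent does not contribute, and Eq. (15) holds with $M=1/W$.

Let $r_1<r_2$ be the radii of $\Omega$, with $r_1=0$ for a disk, and let $W_0=\inf W$. The substitution $\varphi=r^{-1/2}g$ and the bound $r\ge r-r_1$ give

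$$\lambda_1(1/W)\ge\frac{j_0^2W_0}{(r_2-r_1)^2},$$

where $j_0=2.404\ldots$ is the first zero of $J_0$.

For an upper bound on $\Lambda_r$, put $s=(r^2-r_1^2)/(r_2^2-r_1^2)$. Since $1/W$ is concave in $s$, with its maximum at some $s_0\in[0,1]$,

$$W\le W_0\Big[\frac{s_0}s+\frac{1-s_0}{1-s}\Big].$$

The function $\varphi=s(1-s)$ then satisfies $\|W^{1/2}\varphi\|^2\le\frac52W_0\|\varphi\|^2$ and $\|\nabla\varphi\|^2\le20\|\varphi\|^2/(r_2-r_1)^2$. As $50<9j_0^2$, (a) follows.

For matched profiles, (a) gives $\hat\Lambda_c\ge2\sqrt{\lambda_1(P)}$. The choice $\varphi=P^{3/2}$ in Eq. (5) gives $\hat\Lambda_r^2\le32$. This proves (b). ∎

For the remaining parts, rescale $x$ so that $\gamma=\bar W=1$. On the unit disk define

$$A(E)=\max_{\varphi\in H_0^1}\frac{E\|\varphi\|^2-\|\nabla\varphi\|^2}{\int\varphi^2/P}.$$

Equation (5) says that $A(\hat\Lambda_rz)\le z^2$ for all $z>0$. Equality holds at $z=\kappa$, the square of the optimal wave number.

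**Lemma 3.** *For $E\ge0$, $A''(E)\le1/80$. Moreover $\hat\Lambda_r^2\ge2700/89$.*

*Proof.* The maximizer is positive and radial. Write it as $(1-t)f(t)$ with $t=|y|^2$. Then $f$ is the regular solution of

$$-4[t(1-t)f''+(1-3t)f']+Etf=(E-4-A)f,\tag{17}$$

and it is smooth and positive on $[0,1]$. Normalize $\rho=(1-t)f^2$ to a probability density, with mean $\bar t$ and variance $V$. First-order perturbation theory gives $A'=1-\bar t$. At $E=0$ the function $f$ is constant, so $A(0)=-4$ and $A'(0)=2/3$.

Let $E>0$ and $Y=-tf'/f$. Differentiating the Riccati form of Eq. (17) gives

$$(1-t)Y''=\big[3+2(t^{-1}-1)Y\big]Y'-\frac{Y^2}{t^2}-\frac E4.$$

Thus $Y'(1)>0$, while $Y''<0$ at every interior zero of $Y'$. So $Y'$ has no largest interior zero, and $Y$ increases from $Y(0)=0$. In particular $f$ decreases. It follows that $\int_0^1t(1-t)(t-\frac12)f^2dt\le0$, which means

$$V\le\bar t\,(\tfrac12-\bar t).$$

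Put $S(t)=\int_0^t(\bar t-s)\rho(s)\,ds\ge0$, so that $\int_0^1S\,dt=V$. Differentiating Eq. (17) in $E$ shows that $g=\partial_E\ln f$ obeys $4t(1-t)\rho g'=-S$. Therefore

$$A''=2\int_0^1(\bar t-t)g\rho\,dt=\frac12\int_0^1\frac{S^2}{t(1-t)\rho}\,dt.$$

With $c=(1-\bar t)/2$, the function $Z=c\,t(1-t)\rho-S$ vanishes at both endpoints, and

$$Z'=(1-t)\rho\,(3c-1-2cY).$$

The last factor decreases, so $Z\ge0$. Hence

$$A''\le\frac{cV}2\le\frac14\bar t(1-\bar t)(\tfrac12-\bar t)\le\frac1{48\sqrt3}<\frac1{80}.$$

For the second claim we use $\hat\Lambda_r^{-2}=\max_{E>0}A/E^2$. For $E\ge16$, Taylor's formula gives $A/E^2\le5/192+1/160<89/2700$.

For $E=12s\le16$, use the positive comparison function with $-f'/f=s+s^2\beta$, where $\beta=t/4-1/6$. The left side of Eq. (17), divided by $4f$, is then

$$s-\frac{s^2}6-s^3t(1-t)\beta(2+s\beta)\ge s-\frac{s^2}6-\frac{s^2}{50}.$$

Here we used $t(1-t)\beta\le1/144$ and $0<2+s\beta\le19/9$. A positive supersolution bounds the lowest eigenvalue from below, so

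$$A\le-4+\frac23E+\frac7{1350}E^2\le\Big(\frac1{36}+\frac7{1350}\Big)E^2=\frac{89}{2700}E^2.\qquad∎$$

*Proof of (c).* Expand the inequality

$$\int(p+w)\Big[\frac{\partial_xw}{p+w}+\frac{\kappa u}p\Big]^2dx\ge0$$

and use Eq. (16). The result is

$$\int\frac{(\partial_xw)^2}{p+w}\,dx\ge\frac1p\int(2\kappa w^2-\kappa^2u^2)\,dx.\tag{18}$$

The same bound holds with $q-w$ and $q$.

Now separate from $\Phi$ the part

$$\theta\Big[\frac{\nu^2}{p+w}+\frac{(1-\nu)^2}{q-w}\Big]\ge\frac\theta P.$$

By the definition of $\theta$, what remains is a nonnegative combination of $1/(p+w)$ and $1/(q-w)$. Applying Eq. (18) to it, we obtain

$$\int\Phi(\partial_xw)^2dx\ge\frac1P\int\big[\theta(\partial_xw)^2+(1-\theta)(2\kappa w^2-\kappa^2u^2)\big]dx.$$

The right side is quadratic in $u$, although the bound holds at any amplitude. After a Fourier transform in $x$, with $z=K^2$, the inequality $\hat\Lambda_c\ge\hat\Lambda_r$ follows provided that

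$$z^2-A(\hat\Lambda_rz)\ge(1-\theta)(z-\kappa)^2\qquad(z\ge0).$$

The left side has its minimum value zero at $z=\kappa$. By Lemma 3, its second derivative is at least $2-32/80=8/5$. It is therefore at least $\frac45(z-\kappa)^2$, which suffices when $\theta\ge1/5$. ∎

*Proof of (d).* Multiply a trial field by $\nu$ and let $\nu\to0$. The upper constraint disappears and $\Phi\to1/(P+w)$. Optimizing the scale of $x$ gives, for any trial field with $w>-P$,

$$\limsup_{\nu\to0}\hat\Lambda_c^2\le\frac{4\|\nabla_yu\|^2}{\|w\|^4}\int\frac{(\partial_xw)^2}{P+w}.$$

We use thin disks of alternating weight:

$$P+w=\sum_{j\in\mathbb Z}\frac{M_j^2}{2\ell}\operatorname{sech}^2\frac{M_j(x-j)}\ell,\qquad M_j=P+(-1)^jQ,\qquad Q=\tfrac12P(1+P).$$

Here $u$ is the primitive of $w$ with zero mean. To make it admissible, replace $Q$ by $(1-\epsilon)Q$ and $u$ by $\chi u$. We take $\ell\to0$ first and then $\epsilon\to0$, and suppress these two factors below.

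Put $\Sigma=P^3+3PQ^2$. By subadditivity, $\langle(\partial_xw)^2/(P+w)\rangle\le4\Sigma/(3\ell^2)$. Also $\ell\langle w^2\rangle\to\Sigma/3$. On $j<x<j+1$, the field $u$ tends to $P(j+\frac12-x)+(-1)^jQ/2$, and its $y$-derivatives converge in $L^2$. Hence $\langle|\nabla_yu|^2\rangle\to(|\nabla P|^2+3|\nabla Q|^2)/12$, and

$$\limsup_{\nu\to0}\hat\Lambda_c^2\le4\,\frac{\int(|\nabla P|^2+3|\nabla Q|^2)}{\int(P^3+3PQ^2)}=4\,\frac{2+9/2}{1/4+49/80}=\frac{2080}{69}<30.2.$$

By Lemma 3, $\hat\Lambda_r^2\ge2700/89>30.3$. ∎

Part (d) bears on the question raised in Ref. [8]. At high density there are antidipolar mixtures in a tube whose ground state becomes modulated before the roton softens.

As an example of (c), take the Cr-Rb cigar of Ref. [1], with $\varepsilon_{dd}=-0.3$ and $m_1\omega_1^2=m_2\omega_2^2$. Then $\gamma=9/8$, $\alpha_1\approx2.89$ and $v_1\approx1.73$. The profiles are matched at $\nu\approx0.324$, that is, at the atom-number ratio $N_1/N_2\approx0.83$. There $\bar W\approx10.41$ and $\theta\approx0.21$, so $\Lambda_c=\Lambda_r$. With $\mu$ the Thomas-Fermi chemical potential of Rb, the bounds $2700/89\le\hat\Lambda_r^2\le32$ give

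$$a_{12}^c\approx4.33\ \text{nm}\times\Big[1+\big(c+o(1)\big)\frac{\hbar\omega_2}\mu\Big],\qquad4.7<c<4.9.$$

Equation (1) gives 7.8 nm.

## IV. Conclusion

We have found the coupling at which the flat state of a dipolar-nondipolar mixture ceases to be the ground state, in the two cases where the contactlike criterion (1) fails at large atom number. Equation (6) is sharp through order $\hbar\omega/\mu$. It allows unequal masses, traps and populations, and it assumes nothing about the transverse profile or the competing pattern.

The two geometries behave differently. In the pancake, dense columns of a dilute component are favorable long before the roton softens. In the cigar, Eq. (16) keeps the two thresholds close. For matched profiles it makes them agree to this order over a range of compositions.

These results are asymptotic statements within Gross-Pitaevskii theory. They do not identify the pattern above threshold, and the equality $\Lambda_c=\Lambda_r$ does not exclude a gap of order $o(h)$ between the thresholds. The exact composition at which $\Lambda_c$ departs from $\Lambda_r$ in the cigar remains to be found.
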